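\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{upgreek}
\newtheorem{theorem}{Theorem}
\newcommand{\U}{\mathbb U}
\newcommand{\Lie}{\mathcal L}
\newcommand{\DCF}[1]{\text{$#1$-$\mathrm{DCF}_0$}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\dd}{\mathrm d}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{Regular Types and Infinitely Many Derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03C45, 03C60, 12H05, 16S32}

\begin{abstract}
The theory of differentially closed fields of characteristic zero with
infinitely many commuting derivations is the union of a chain of
$\upomega$-stable theories; but it is not superstable, and its types have no
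Kolchin polynomials. We prove Zilber's dichotomy for all of its regular types.
Such a type is either locally modular, or nonorthogonal to the generic type of
the field of constants of a Lie algebra of derivations, and this Lie algebra is
then unique. In particular, a minimal type, of whatever transcendence degree,
is locally modular or nonorthogonal to the absolute constants. Finally, a
regular type may be locally modular, although each of its reducts to finitely
many derivations is interdefinable with the generic type of a field.
\end{abstract}

\maketitle

A \textbf{differential field} will mean here a field of characteristic $0$ with
a sequence $(\partial_i\colon i\in\upomega)$ of commuting derivations. When
only the first $n$ derivations are present, the existentially closed structures
are the models of an $\upomega$-stable theory $\DCF n$ \cite{McGrail}. Kasal
and Pierce \cite[Thm~6]{KP} proved
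\begin{equation}\label{eqn:chain}
\DCF0\subseteq\DCF1\subseteq\DCF2\subseteq\dotsb
\end{equation}
and concluded that the union $\DCF\upomega$ of this chain is the
model-companion of the theory of differential fields. The union is complete,
eliminates quantifiers, and is stable, but not superstable. We shall study its
geometry, working in a large saturated model $\U$. Sets of parameters are
always small.

Let $\Theta$ be the $\U$-span of the $\partial_i$. A \textbf{Lie subspace} is a
$\U$-subspace $\Lie$ of $\Theta$ that is closed under the bracket. The elements
of $\U$ that are killed by $\Lie$ compose an algebraically closed,
type-definable field $C_\Lie$. The extreme cases are $\U$ itself and the field
$C_\Theta$ of absolute constants.

A stationary non-algebraic type $p$ is \textbf{regular} if it is orthogonal to
each of its forking extensions. Forking then makes the realizations of a
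non-forking extension $p|B$ into a pregeometry, and $p$ is \textbf{locally
modular} if this pregeometry is modular for some $B$. Two regular types that
are nonorthogonal to each other are orthogonal to the same types, and one is
locally modular just in case the other is. (For these notions in arbitrary
stable theories, see \cite{Hr} and \cite[ch.~7]{Pillay}.) We shall show (as
Theorem~\ref{thm:main} below) that \emph{a regular type of $\DCF\upomega$ fails
to be locally modular if and only if it is nonorthogonal to the generic type of
some $C_\Lie$.}

For minimal types and one derivation, the corresponding statement is due to
Hrushovski and Sokolovi\'c \cite{HS}; Pillay and Ziegler \cite{PZ} proved it
again by means of jet spaces. Le\'on S\'anchez \cite{LS} treats the minimal
types of $\DCF n$. For regular types, the closest earlier work is that of
Moosa, Pillay, and Scanlon \cite{MPS}. They show that a regular type of $\DCF
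n$ that is not locally modular is nonorthogonal to the regular generic type of
a definable subgroup of the additive group. They leave open whether the
subgroup can be taken to be a field.

The method of \cite{MPS} is to choose, in a nonorthogonality class, a type
whose Kolchin polynomial has least degree. In the union of \eqref{eqn:chain},
no such choice is available. There are no Kolchin polynomials, a regular type
need not have an ordinal rank, and the ring of differential operators is not
Noetherian. Nor do fields that are found in the reducts of a type have to
persist in the union (Theorem~\ref{thm:example}). Instead we shall obtain, from
the failure of local modularity itself, a lower bound on the size of all types
in the class (Theorem~\ref{thm:dom}). This will lead to a bilinear map whose
values are asymptotically no more numerous than its arguments
(Theorems~\ref{thm:tensor} and~\ref{thm:even}). For each $n$, such a map yields
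a Lie subspace, with a bound \emph{that is independent of $n$}
(Theorem~\ref{thm:bound}); and the bound lets us pass to the union.

Let $D$ be the ring $\U[\partial_0,\partial_1,\dots]$ of linear differential
operators. Let $D_n$ and $\Theta_n$ be the parts of $D$ and $\Theta$ that
involve only the first $n$ derivations, and let $D_n^t$ comprise the operators
in $D_n$ of order at most $t$. A \textbf{module} is a left $D$-module, normally
of countable dimension over $\U$. Tensor products are taken over $\U$, and
$\Theta$ acts on them by the Leibniz rule. Two modules are
\textbf{commensurable} if they have isomorphic nonzero submodules.

A module $M$ is defined over some differential subfield $B$, in the sense that
$M=\U\otimes_BM_B$. A \textbf{solution} of $M$ is a $D$-linear map from $M$ to
$\U$; we identify it with the tuple of its values on a basis of $M_B$. It is
\textbf{generic} over $B$ if these values are algebraically independent over
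$B$. Generic solutions exist, because the symmetric algebra of $M_B$ is a
differential domain and so embeds in $\U$ over $B$. They all have the same type
over $B$, the \textbf{generic type} of $M$. The same construction shows that
solutions separate the points of $M$, and that a solution of a submodule
extends to $M$. We shall often use a consequence:
\begin{equation}\label{eqn:basis}
\begin{gathered}
\text{a finite-dimensional subspace of $M$ that is stable under $\Lie$}\\
\text{has a basis that is killed by $\Lie$.}
\end{gathered}
\end{equation}
Indeed, some solutions restrict to a basis of the dual of the subspace, and the
dual basis is as required. By \eqref{eqn:chain}, the reduct of $\U$ to $n$
derivations is a saturated model of $\DCF n$; so all of this holds for
$D_n$-modules too.

The K\"ahler differentials of $\U$ over $B$ are acted on by $D$, where
$\partial_i(u\,\dd v)=\partial_iu\,\dd v+u\,\dd\partial_iv$ \cite{Johnson}. Let
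$\Omega_{X/B}$ be the span of the differentials of the elements of the
differential field $B\langle X\rangle$. As in $\DCF n$, forking independence is
algebraic disjointness of the generated differential fields. Since the
characteristic is $0$, this means
\begin{equation}\label{eqn:ind}
\text{$X$ and $Y$ are independent over $B$}
\iff\Omega_{X/B}\cap\Omega_{Y/B}=0.
\end{equation}
If $g$ is a solution of $M$, then $\Omega_{g/B}$ is naturally a quotient of
$M$, and a proper quotient unless $g$ is generic over $B$. Thus the generic
type is stationary, and its forking extensions are types of non-generic
solutions. The solutions of $D/D\Lie$ are the elements of $C_\Lie$, and the
generic type of this module is the generic type of this field.

If a $D_n$-module $M$ is generated by a finite-dimensional subspace $V$, then
$\dim_\U D_n^tV$ is eventually a polynomial in $t$, whose degree is the
\textbf{dimension} of $M$. Once a number $d$ is specified, the
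\textbf{multiplicity} of $M$ is
\begin{equation*}
\mu(M)=\lim_{t\to\infty}\frac{d!}{t^d}\dim_\U D_n^tV.
\end{equation*}
This is a natural number or $\infty$; it is independent of $V$, and additive in
exact sequences. The \textbf{characteristic variety} $\Ch(M)$ is the support,
over $\gr D_n=\Sym\Theta_n$, of the graded module of a good filtration of $M$.
If $\Lie$ is a Lie subspace of $\Theta_n$ of codimension $d$, then, by the
Poincar\'e--Birkhoff--Witt theorem,
\begin{equation}\label{eqn:pbw}
\gr(D_n/D_n\Lie)=\Sym(\Theta_n/\Lie).
\end{equation}
So $D_n/D_n\Lie$ has multiplicity $1$, its nonzero submodules have the
characteristic variety $\Lie^\perp$, and its proper quotients have dimension
less than $d$.

\begin{theorem}\label{thm:generic}
The generic types of two modules are nonorthogonal if and only if the modules
are commensurable. If $M\neq0$, and no nonzero submodule of $M$ embeds in a
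proper quotient of $M$, then the generic type of $M$ is regular. The generic
types of the fields $C_\Lie$ are regular, not locally modular, and pairwise
orthogonal.
\end{theorem}

\begin{proof}
If generic solutions of two modules are dependent, then the modules are
commensurable by \eqref{eqn:ind}. Conversely, if we amalgamate two modules over
a nonzero submodule, then a generic solution of the amalgam restricts to
dependent generic solutions. The second claim also follows from
\eqref{eqn:ind}.

The module $D/D\Lie$ is the union of the $D_n/D_n(\Lie\cap\Theta_n)$. If $x$ is
a nonzero element of it, then $\Ch(D_nx)=(\Lie\cap\Theta_n)^\perp$ for large
$n$. If $x$ is an element of a proper quotient, then $D_nx$ has smaller
dimension for large $n$. This gives regularity and orthogonality.

Now, over any base, let $x$, $\alpha$, and $\beta$ be independent generic
elements of $C_\Lie$. Put $a=(x,\alpha x+\beta)$ and $c=(\alpha,\beta)$. By
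modularity, some generic $f$ would be in the closure of both $a$ and $c$. Let
$c'$ be an independent conjugate of $c$ over $af$. Then $acc'$ has rank $4$ in
the pregeometry, and $a$ is definable from $cc'$, as the intersection of two
lines. So $c$ and $c'$ are independent, although $f$ is in the closure of each.
This is absurd.
\end{proof}

For the next two theorems, $n$ and $d$ are fixed. A nonzero finitely generated
$D_n$-module is \textbf{pure} if all of its nonzero submodules have dimension
$d$. We need two results about a positively filtered ring whose graded ring is
a polynomial ring over a field of characteristic $0$. First, the characteristic
variety of a pure module is equidimensional \cite[App.~IV, 4.11, 4.15]{Bjork}.
Secondly, the radical ideal that defines the characteristic variety of a
finitely generated module is closed under the Poisson bracket
\cite[Thm~I]{Gabber}.

An element $b$ of $P\otimes Q$ is \textbf{full}, of rank $r$, if $r>0$ and
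\begin{equation}\label{eqn:b}
b=\sum_{i<r}u_i\otimes v_i,
\end{equation}
where the $u_i$ are a basis of a subspace $V$ that generates $P$, and the $v_i$
are a basis of a subspace $W$ that generates $Q$. In this case, $b$ remains
nonzero when one of $P$ and $Q$ is replaced with a nonzero quotient. The last
part of the following proof is in the manner of the theory of slopes of
$D$-modules \cite{ACG}.

\begin{theorem}\label{thm:finite}
Let $P$ and $Q$ be pure $D_n$-modules, and let $b$ be full in $P\otimes Q$,
with $D_nb$ of dimension at most $d$. Suppose each nonzero element of $V$
generates a module of multiplicity greater than $\mu(P)/2$, and likewise for
$W$ and $Q$. Then $\Theta_n$ has a Lie subspace $\Lie$ of codimension $d$ such
that every element of $P$ or $Q$ lies in a finite-dimensional $\Lie$-stable
subspace.
\end{theorem}

\begin{proof}
Let $(\delta_0,\dots,\delta_{n-1})$ be any basis of $\Theta_n$, and let
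$\lambda$ be rational, with $0<\lambda\leq1$. Give the weight $\lambda$ to
$\delta_0$, and $1$ to the other $\delta_i$. Since a bracket has weight at most
$1$, we obtain a filtration of $D_n$ whose graded ring is a polynomial ring
$\U[\xi_0,\dots,\xi_{n-1}]$. Let $\Ch_\lambda$ be the corresponding
characteristic variety; it has the same dimension as $\Ch$, which is $\Ch_1$.
We first show that $\Ch_\lambda(P)$ and $\Ch_\lambda(Q)$ are one and the same
linear subspace. For this, we rescale the weights so that they are integers.

Let $M$ be pure, and let $Z$ be a component of $\Ch_\lambda(M)$, with ideal
$\mathfrak p$. Then $Z$ has dimension $d$ and contains $0$. Starting from a
good filtration $(M_j)$, let $T$ be the kernel of $\gr M\to(\gr M)_{\mathfrak
p}$, and put
\begin{equation*}
M'_j=\{x\in M_{j+1}\colon x+M_j\in T\}.
\end{equation*}
This is a new filtration. The natural map from the old graded module to the new
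has kernel $T$, and its cokernel is a shift of $T$; so it becomes an
isomorphism at $\mathfrak p$. Repeat the construction $\upomega$ times, and
take the union in each degree. The resulting graded module is the direct limit
of the earlier ones, so it is a nonzero submodule of $(\gr M)_{\mathfrak p}$.
Dividing $M$ by the intersection of the terms of this last filtration, we
obtain a nonzero quotient $M_Z$, having a \emph{separated} filtration with that
graded module.

Let $N$ also be pure, and let $Z'$, with ideal $\mathfrak q$, be a component of
$\Ch_\lambda(N)$. Suppose a nonzero element $z$ of $M_Z\otimes N_{Z'}$
generates a module of dimension at most $d$. Then $z$ has a nonzero symbol in
$(\gr M)_{\mathfrak p}\otimes(\gr N)_{\mathfrak q}$. This module has a finite
filtration whose factors are copies of the domain $\U(Z)\otimes\U(Z')$.
Therefore a polynomial that kills the symbol must vanish on $Z\times Z'$. If an
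operator with symbol $f(\xi)$ kills $z$, then $f(\xi+\xi')$ kills the symbol of
$z$, by the Leibniz rule. Hence
\begin{equation*}
Z+Z'\subseteq\Ch_\lambda(D_nz).
\end{equation*}
The closure of $Z+Z'$ is thus irreducible, of dimension at most $d$, and it
includes $Z$ and $Z'$. So $Z=Z'$, and $Z$ is closed under addition. In
characteristic $0$, this makes $Z$ a linear subspace.

Now let $Z$ be a component of $\Ch_\lambda(P)$. Write the image of $b$ in
$P_Z\otimes Q$ as a sum of as few simple tensors as possible. The right-hand
factors lie in $W$ and generate a nonzero submodule $Q^Z$ of $Q$. For every
component $Z'$ of $\Ch_\lambda(Q^Z)$, the image of our tensor in
$P_Z\otimes(Q^Z)_{Z'}$ is nonzero. Hence $Z$ is linear, and
$\Ch_\lambda(Q^Z)=Z$. But $\mu(Q^Z)>\mu(Q)/2$, so any two of the modules $Q^Z$
meet in a module of dimension $d$. Therefore $\Ch_\lambda(P)$ has only one
component, say $Z_\lambda$. By symmetry, $\Ch_\lambda(Q)$ is irreducible; it
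includes $Z_\lambda$, so it is $Z_\lambda$.

Let $\Lie$ comprise the elements of $\Theta_n$ that vanish on $Z_1$. On
$\Theta_n$, the Poisson bracket is the Lie bracket; so $\Lie$ is a Lie
subspace, by Gabber's theorem. Let $x$ be a nonzero element of $P$ or $Q$, with
annihilator $I$, and let our basis of $\Theta_n$ be such that
$\delta_0\in\Lie$. We shall show that $\U[\delta_0]x$ is finite-dimensional.
This suffices, since the algebra generated by $\U$ and $\Lie$ is spanned by the
ordered monomials in a basis of $\Lie$.

For every \emph{real} $\lambda$ in $[0,1]$ and each sign, order the monomials
$\delta^\alpha$ by the lexicographic ordering of the tuples
\begin{equation*}
(\lambda\alpha_0+\alpha_1+\dots+\alpha_{n-1},\ \pm\alpha_0,\
\alpha_1,\dots,\alpha_{n-1}),
\end{equation*}
omitting the case $(0,-)$. Each of these is a well-ordering in which the
commutation rules produce only smaller terms. Let $J_\lambda^\pm$ be the set of
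leading exponents of elements of $I$. It is determined by a finite Gr\"obner
basis, and its complement indexes a basis of $D_n/I$. If $\nu$ is slightly
greater than $\lambda$, then the orderings $(\nu,\pm)$ agree with $(\lambda,+)$
on the monomials of that Gr\"obner basis. So $J_\lambda^+\subseteq J_\nu^\pm$,
and equality holds because both complements index bases. Likewise,
$J_\nu^\pm=J_\lambda^-$ when $\nu$ is slightly less than $\lambda$.

Consider the statement that $J_\lambda^\pm$ contains an exponent of the form
$(j,0,\dots,0)$. We claim that its truth does not depend on the sign. If
$\lambda$ is irrational, the two orderings are the same. If $\lambda$ is
positive and rational, then $\Ch_\lambda(D_nx)=Z_\lambda$. In case $\xi_0$
vanishes on $Z_\lambda$, as it does when $\lambda=1$, some element of $I$ has a
power of $\xi_0$ as its symbol, and the statement is true for both signs. In
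the other case, $\lambda<1$, so the weighted-homogeneous linear space
$Z_\lambda$ includes the $\xi_0$-axis. Then no power of $\xi_0$ occurs in the
symbol of an element of $I$, and the statement is false for both signs. This
proves the claim. The truth of the statement is therefore locally constant on
$[0,1]$. It is true at $1$, hence at $0$. But an operator with leading exponent
$(j,0,\dots,0)$ in the ordering $(0,+)$ belongs to $\U[\delta_0]$.
\end{proof}

The theorem gives no bound on the dimensions of the $\Lie$-stable subspaces.
The next one does. It is akin to Kneser's theorem for field extensions
\cite{HLX}, whereby a product of two subspaces is much larger than its factors,
unless a subfield is responsible.

\begin{theorem}\label{thm:bound}
Let $P$ and $Q$ be pure $D_n$-modules, let $b$ be full of rank $r$ in $P\otimes
Q$, and let $\epsilon=1/(2r+2)$. Suppose that, for some number $m$, the modules
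$P$, $Q$, and $D_nb$ have multiplicities at most $m$, while
\begin{equation}\label{eqn:large}
\mu(D_nx)\geq(1-\epsilon)m
\end{equation}
for all nonzero $x$ in $V$ or $W$. Then $\Theta_n$ has a Lie subspace $\Lie$ of
codimension $d$ such that $P$ embeds in a finite power of $D_n/D_n\Lie$, and
some nonzero element of $V$ lies in an $\Lie$-stable subspace of dimension at
most $2r$.
\end{theorem}

\begin{proof}
Let $\Lie$ be given by Theorem~\ref{thm:finite}. Write $F$ for $C_\Lie$, and
$M^\Lie$ for the set of elements of a module $M$ that are killed by $\Lie$.
Such elements are linearly independent over $\U$, if they are over $F$. So, by
\eqref{eqn:basis}, we have $P=\U\otimes_FP^\Lie$ and $Q=\U\otimes_FQ^\Lie$. An
element that is killed by $\Lie$ generates a module of multiplicity at most
$1$, by \eqref{eqn:pbw}.

We first show $m\leq2r$. Write $b=\sum_jt_jb_j$, where the $t_j$ are elements
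of $\U$ that are linearly independent over $F$, and $b_j\in
P^\Lie\otimes_FQ^\Lie$. By \eqref{eqn:basis}, the $b_j$ span the least
$\Lie$-stable subspace that contains $b$; so they generate $D_nb$. The
condition that $\sum_j\tau_jb_j$ have rank at most $r$ is Zariski-closed over
$F$, and it holds at the point $(t_j)$. Therefore it holds at the $F$-points of
the algebraic locus of $(t_j)$ over $F$. Since $F$ is algebraically closed,
these points are dense in the locus, so they lie in no linear hyperplane over
$F$. Consequently $D_nb$ is generated by elements of $P^\Lie\otimes_FQ^\Lie$
that have rank at most $r$.

Suppose $m>2r$, and let $k=\lfloor\epsilon m\rfloor+1$. Then
\begin{equation*}
rk<r\epsilon m+m/2=(1-\epsilon)m.
\end{equation*}
If $\phi$ is a nonzero solution of $Q$, then $1\otimes\phi$ maps $D_nb$ onto
$D_nu$, where $u$ is the nonzero element $\sum_i\phi(v_i)u_i$ of $V$. By
\eqref{eqn:large} then, both $\mu(D_nb)$ and $\mu(Q)$ exceed $rk$. We can thus
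choose $k$ of the generators just found, so that they generate a submodule of
$D_nb$ of multiplicity $k$. They involve at most $rk$ elements of $Q^\Lie$, and
these generate a proper submodule of $Q$. Let $\phi$ be a nonzero solution that
vanishes on this submodule. Then $1\otimes\phi$ kills our $k$ generators, so
\begin{equation*}
\mu(D_nu)\leq m-k<(1-\epsilon)m.
\end{equation*}
This contradicts \eqref{eqn:large}. Thus $m\leq2r$.

Now let $R=D_n/D_n\Lie$. The image of $D_n^1$ in $R$ is $\Lie$-stable. By
\eqref{eqn:basis}, there are operators $\eta_1$, \dots, $\eta_d$ of order $1$
whose images are killed by $\Lie$, and whose symbols are a basis of
$\Theta_n/\Lie$. The images of the ordered monomials $\eta^\beta$ are then
killed by $\Lie$, and are a basis of $R$. Hence they are an $F$-basis of
$R^\Lie$. Under composition of operators, $R^\Lie$ is a ring, which acts on
$P^\Lie$. Its graded ring is a polynomial ring over $F$, so it is a Noetherian
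domain. The module $P^\Lie$ is finitely generated, because $P$ is; and it is
torsion-free, because $P$ is pure. Therefore it embeds in a free module of
finite rank \cite[\S3.4]{MR}. Extending scalars from $F$ to $\U$, we obtain an
embedding of $P$ in a power of $R$; it is $D_n$-linear, since $\U$, $\Lie$, and
the $\eta_i$ generate $D_n$. The same is true for $Q$.

In particular, there is a nonzero map from $Q$ to $R$. Let $b'$ be the
resulting nonzero image of $b$ in $P\otimes R$. Order the exponents $\beta$ by
total degree, then lexicographically. A nonzero element
$\sum_\beta x_\beta\otimes\eta^\beta$ of $P\otimes R$ then has a leading
coefficient in $P$. Applying $\eta_i$ shifts the leading exponent and preserves
the leading coefficient, while $\Lie$ acts on each coefficient separately.
Hence the leading coefficients of the elements of $D_nb'$ span an
$\Lie$-stable subspace of $P$. If $z_1$, \dots, $z_l$ in $D_nb'$ have linearly
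independent leading coefficients, then the elements $\eta^\beta z_j$ are
linearly independent, so $l\leq\mu(D_nb')\leq2r$. Our subspace thus has
dimension at most $2r$. It contains the leading coefficient of $b'$, which is a
nonzero element of $V$.
\end{proof}

We return to $\DCF\upomega$. Until Theorem~\ref{thm:main}, let $p$ be a regular
type that is not locally modular, defined over a small $\aleph_1$-saturated
model $K$. All sets of parameters will be understood to include $K$. If $X$ is
a finite tuple of realizations of $p$, we let $w(X/B)$ be the greatest number
of its entries that are independent realizations of $p|B$; and $w(X)$ is
$w(X/K)$. Since the pregeometry of $p$ over $K$ is not modular, there are
\cite[\S8.1]{Marker} tuples $a=(a_0,a_1)$ and $c=(c_0,\dots,c_{k-1})$ of
realizations of $p$ such that
\begin{equation*}
w(a)=2,\qquad w(c)=k,\qquad w(a/c)=1,
\end{equation*}
and no realization of $p$ forks over $K$ both with $a$ and with $c$. We may
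think of $a$ as a point on a plane curve $c$. Then $w(c/a)=k-1$. The next
theorem says that two general curves through $a$ are independent.

\begin{theorem}\label{thm:two}
Suppose $Ka\subseteq B$ and $w(c/B)=k-1$. Let $\sigma$ be an automorphism of
$\U$ over $B$ such that $\sigma c$ is independent from $c$ over $B$. If
$K\subseteq K'\subseteq B$ and $w(a/K'c)=1$, then $\sigma c$ is independent
from $K'c$ over $K$.
\end{theorem}

\begin{proof}
Write $c'$ for $\sigma c$. Both $w(c'/Bc)$ and $w(c'/a)$ are $k-1$, hence so
are $w(c'/ac)$ and $w(c'/K'ac)$. In particular, $w(acc')=2k$. It is enough to
show $w(a/cc')=0$, since then
\begin{equation*}
w(c'/K'c)=w(ac'/K'c)=w(a/K'c)+w(c'/K'ac)=k.
\end{equation*}
Suppose instead $w(a/cc')=1$. Let $a^*$ be an independent conjugate of $a$ over
$Kcc'$. Then $w(aa^*cc')=2k+1$, while $w(aa^*c)$ and $w(aa^*c')$ are at most
$k+2$. By submodularity, $w(aa^*)\leq3$. One entry of $a^*$, say $e$, realizes
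$p|Kacc'$. The other entry, say $f$, then realizes $p|Ke$, but forks over $K$
with $ae$ and with $ce$.

Let $K_0$ be a countable elementary substructure of $K$ over which $p$ and
$\tp(aca^*/K)$ do not fork. Some $e'$ in $K$ realizes $p|K_0$, and therefore
$p|K_0ac$. So there is $f'$ such that $e'f'$ and $ef$ have the same type over
$K_0ac$, and $f'$ is independent from $K$ over $K_0ace'$. Then $acf'$ is
independent from $K$ over $K_0e'$. Hence $f'$ realizes $p|K$; but it forks over
$K$ with $a$ and with $c$. This contradicts the choice of $a$ and $c$.
\end{proof}

A tuple $y$, possibly infinite, is \textbf{negligible} over $B$ if, whenever
$B\subseteq B'$, every realization of $p|B'$ is independent from $y$ over $B'$.
This is the usual notion of hereditary orthogonality to $p$
\cite[ch.~7]{Pillay}. It has finite character, and it is transitive: if $y$ is
negligible over $B$, and $y'$ over $By$, then $yy'$ is negligible over $B$. It
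descends from a larger set $B'$ to $B$, if $y$ is independent from $B'$ over
$B$. Adding a negligible tuple to the base does not change $w$. By regularity,
a realization of $p$ that forks with $B$ is negligible over $B$.

A \emph{module} is \textbf{negligible} if all of its solutions are negligible
over a field of definition. By descent, the choice of this field does not
matter. Quotients, submodules, and sums of negligible modules are negligible.
So are extensions: two solutions of $M$ that agree on a submodule $M'$ differ
by a solution of $M/M'$, and we can apply descent to two such solutions that
are independent over their common restriction. A \textbf{conjugate} of a module
is its twist by an automorphism of $\U$ over $K$. Conjugation preserves
negligibility, dimensions, and multiplicities.

We now write $\Omega_X$ for $\Omega_{X/K}$, and $A$ for $K\langle a\rangle$. The
module $\Omega_a$ is defined over $A$. Our main object is the conormal module
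of the curve at the point:
\begin{equation*}
N=\Omega_a\cap\Omega_c.
\end{equation*}
It is nonzero by \eqref{eqn:ind}; and $N\cap\sigma N=0$ for every $\sigma$ as
in Theorem~\ref{thm:two}. The following is our substitute for minimality of
rank.

\begin{theorem}\label{thm:dom}
No nonzero submodule of $N$ is negligible. If a countable tuple $y$ is not
negligible over a differential field $B_0$, then a conjugate of $N$ is a
subquotient of the direct sum of two conjugates of $\Omega_{y/B_0}$. In
particular, $\Omega_{y/B_0}$ is not negligible.
\end{theorem}

\begin{proof}
Let $M_0$ be the largest negligible submodule of $\Omega_a$. It is invariant
under automorphisms over $A$, so it is defined over $A$. The submodule $N\cap
M_0$ is the common kernel of countably many solutions of $M_0$. Let $B$ consist
of $A$ and these solutions. Then $B$ is negligible over $A$, so $w(c/B)=k-1$.
An automorphism $\sigma$ as in Theorem~\ref{thm:two} now preserves $N\cap M_0$.
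Hence $N\cap M_0\subseteq N\cap\sigma N=0$.

Given $y$, we have a differential field $K'$, extending $B_0$, over which $y$
forks with a realization of $p|K'$. After applying an automorphism over $K$ to
$y$, $B_0$, and $K'$, we may assume $K'$ is independent from $ac$ over $K$.
Choose conjugates $y_0$ and $y_1$ of $y$ over $K'$ such that $a_i$ forks with
$y_i$ over $K'$, and $y_0y_1$ is independent from $c$ over $K'a$. Let
$Y=K'y_0y_1$. Then $a$ is negligible over $Y$, and $w(c/Ya)=k-1$.

Let $J$ be a Morley sequence of length $\upomega$ in the strong type of $a$
over $Yc$, independent from $a$ over $Yc$. The canonical base of that type is
definable from $J$, so $a$ is independent from $c$ over $YJ$. By
\eqref{eqn:ind},
\begin{equation*}
\Omega_a\cap\Omega_{Yc}=\Omega_a\cap\Omega_{YJc}=\Omega_a\cap\Omega_{YJ}.
\end{equation*}
Since $J$ is negligible over $Y$, we can apply Theorem~\ref{thm:two} with
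$B=YJa$. The automorphism $\sigma$ preserves the displayed module, which
includes $N$. Hence $\sigma N\subseteq\Omega_Y+\Omega_c$. On the other hand,
$\sigma N\subseteq\Omega_{\sigma c}$, and this meets $\Omega_{K'}+\Omega_c$
trivially. So $\sigma N$ embeds in
\begin{equation*}
(\Omega_Y+\Omega_c)/(\Omega_{K'}+\Omega_c),
\end{equation*}
which is a quotient of $\Omega_{y_0/K'}\oplus\Omega_{y_1/K'}$. Each summand is
a conjugate of a quotient of $\Omega_{y/B_0}$.
\end{proof}

Call a nonzero module \textbf{critical} if all of its proper quotients are
negligible, but none of its nonzero submodules is. (In $\DCF n$, with dimension
in place of negligibility, such modules correspond to the almost simple vector
groups of Cassidy and Singer \cite{CS}.) A nonzero submodule of a critical
module is critical; any two nonzero submodules meet nontrivially; and a nonzero
map between critical modules is injective. We can now extend the theorem of
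\cite{MPS} to $\DCF\upomega$.

\begin{theorem}\label{thm:critical}
There is a cyclic critical module. A solution of a critical module is generic
over a field of definition $B$ if and only if it is not negligible over $B$.
The generic type of a critical module is regular, and nonorthogonal to $p$.
\end{theorem}

\begin{proof}
Let $x_0$ be a nonzero element of $N$. For each $n$, compute multiplicities of
$D_n$-modules with respect to the dimension of $D_nx_0$. If a cyclic module
$Dz$ is not negligible, then it has a solution $g$ that is not negligible over
a field of definition $B$, and $\Omega_{g/B}$ is a quotient of $Dz$. By
Theorem~\ref{thm:dom} then,
\begin{equation}\label{eqn:half}
\mu(D_nx_0)\leq2\mu(D_nz)\quad\text{for all large $n$.}
\end{equation}
Suppose no cyclic submodule of $N$ is critical. Then we can successively choose
nonzero $x_{i+1}$ in $Dx_i$ so that $Dx_i/Dx_{i+1}$ is not negligible. Let
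$z_i$ be the image of $x_i$ in this quotient. For large $n$ we have
$\sum_{i<3}\mu(D_nz_i)\leq\mu(D_nx_0)$. Since the right side is positive and
finite, this contradicts \eqref{eqn:half}.

Let $M$ be critical and defined over $B$. If a solution $g$ is not generic over
$B$, then $\Omega_{g/B}$ is negligible, so $g$ is negligible over $B$ by
Theorem~\ref{thm:dom}. Since $M$ is not negligible, its generic solutions are
not. Thus some solution forks with a realization of $p|B'$ over some $B'$; and
it must be generic over $B'$. Regularity is by Theorem~\ref{thm:generic}.
\end{proof}

The next step is to differentiate the conormal module with respect to the
curve. This is a first-order form of the use of jets and arcs in
\cite{PZ,MPS}.

\begin{theorem}\label{thm:tensor}
There are modules $P$ and $Q$, and a full element $b$ of $P\otimes Q$, such
that $P$, $Q$, and $Db$ are critical and pairwise commensurable.
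\end{theorem}

\begin{proof}
Let $M$ be cyclic and critical. By Theorem~\ref{thm:critical}, we may replace
$p$ with the generic type of $M$, without changing which modules are
negligible. We then choose $K$, $a$, and $c$ anew. Now $\Omega_a$ is the direct
sum of $\Omega_{a_0}$ and $\Omega_{a_1}$, each isomorphic to $M$. We may assume
$a_0$ realizes $p|Kc$, so that $N\cap\Omega_{a_0}=0$.

Let $N^+/N$ be the largest negligible submodule of $\Omega_a/N$, and let
$Q_0=\Omega_a/N^+$. Then $N^+\cap\Omega_{a_0}$ is negligible, hence $0$. So
$N^+$ embeds in $M$ and is critical. Also $Q_0$ has no nonzero negligible
submodule, and it includes a copy of $M$ with negligible quotient; so it too is
critical.

Take a basis of $\Omega_a$ consisting of differentials of elements of $A$. Some
of these, say the $x_j$, map to a basis of $Q_0$. If the others are the $y_i$,
then $N^+$ has a unique basis of the form
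\begin{equation*}
y_i-\sum_je_{ij}x_j.
\end{equation*}
Let $e$ be the tuple of the $e_{ij}$. It lies in $A\langle c\rangle$, because
$N^+$ is invariant under automorphisms over this field. If $e$ were negligible
over $A$, we could apply Theorem~\ref{thm:two} with $B=Ae$. Then $N$ and
$\sigma N$ would be nonzero submodules of the critical module $N^+$ that meet
trivially. So $e$ is not negligible over $A$; and by Theorem~\ref{thm:dom}, the
module $\Omega_{e/A}$ is not negligible.

This module is included in $\Omega_{c/A}$, which is the sum of the quotients
$\Omega_{c_l/A}$ of $M$. Divide $\Omega_{c/A}$ by as many of these summands as
possible, keeping the image of $\Omega_{e/A}$ non-negligible. By maximality,
this image meets the image of any remaining summand in a submodule with
negligible quotient. The image of that summand is then not negligible, so it is
isomorphic to $M$. Dividing the image of $\Omega_{e/A}$ by its largest
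negligible submodule, we obtain a critical quotient $P_0$ of $\Omega_{e/A}$
that is commensurable with $M$.

Taking differentials over $A$ of the coordinates in our basis gives an additive
map $\nabla$ from $\Omega_a$ to $\Omega_{\U/A}\otimes\Omega_a$. It commutes
with each $\partial_i$, and $\nabla(uz)=\dd u\otimes z+u\nabla z$ when
$u\in\U$. It therefore induces a $D$-linear map
\begin{equation*}
N^+\to\Omega_{e/A}\otimes Q_0,\qquad
y_i-\sum_je_{ij}x_j\mapsto-\sum_j\dd e_{ij}\otimes x_j.
\end{equation*}
Since the $\dd e_{ij}$ generate $\Omega_{e/A}$, the resulting map from $N^+$ to
$P_0\otimes Q_0$ is not zero. Let $b$ be a nonzero element of its image. Write
$b$ as in \eqref{eqn:b}, with $r$ minimal, and let $P$ and $Q$ be generated by
the $u_i$ and the $v_i$. If $g$ is a nonzero solution of $Q$, then $1\otimes g$
maps $Db$ onto a nonzero submodule of $P$. So $Db$ is not negligible, and it is
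therefore isomorphic to a submodule of $N^+$.
\end{proof}

We keep these $P$, $Q$, and $b$, with $V$ and $W$ as at \eqref{eqn:b}. In order
to apply Theorem~\ref{thm:bound}, we show that every nonzero element of $P$ or
$Q$ generates almost everything, as the number of derivations grows.

\begin{theorem}\label{thm:even}
For large $n$, the modules $D_nV$ and $D_nW$ have the same dimension $d_n$. Let
multiplicities be taken with respect to $d_n$, and let $m_n$ be the greater of
$\mu(D_nV)$ and $\mu(D_nW)$. Then $\mu(D_nb)\leq m_n$. Moreover, if
$\epsilon>0$, and $E$ is a finite-dimensional subspace of $P$ or $Q$, then, for
all large $n$, every nonzero $x$ in $E$ satisfies
\begin{equation*}
\mu(D_nx)\geq(1-\epsilon)m_n.
\end{equation*}
\end{theorem}

\begin{proof}
At first, take multiplicities with respect to the dimension of $D_nW$. If $E$
is a nonzero finite-dimensional subspace of $P$, $Q$, or $Db$, put
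\begin{equation*}
s(E)=\liminf_{n\to\infty}\ \min_{0\neq x\in E}\frac{\mu(D_nx)}{\mu(D_nW)}.
\end{equation*}
The infimum of the $s(E)$ is the same in each of the three modules. Indeed, let
$Y$ be a nonzero submodule that two of them have in common, written as the
union of a chain of finite-dimensional subspaces $Y_l$. For each nonzero $x$ in
$E$, there is $l$ such that $D_l^lx\cap Y_l\neq0$. This is a definable
condition on the coordinates of $x$; so, by saturation, one $l$ serves for all
$x$. Then $s(E)\geq s(Y_l)$. Call the common infimum $s$; it is at most $s(W)$,
hence at most $1$. We shall show $s=1$.

Let everything be defined over $B$. Let $z$ be a nonzero element of $Db$, and
let $B_z$ be generated over $B$ by its coordinates. Let $\phi$ and $\phi'$ be
independent generic solutions of $P$ over $B_z$, and put
\begin{equation*}
y=(\phi\otimes1)z,\qquad y'=(\phi'\otimes1)z.
\end{equation*}
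These are nonzero elements of $Q$, so $Dy\cap Dy'\neq0$. We claim also
$Dy+Dy'=Q$. If not, then some nonzero solution $g$ of $Q$ kills $y$ and $y'$.
Being a solution of $Q/Dy$, it is negligible over $B_z\langle\phi\rangle$. By
Theorem~\ref{thm:critical} and transitivity, $\phi'$ is still generic over
$B_z\langle\phi,g\rangle$. But $\phi'$ kills the element $(1\otimes g)z$ of
$P$, which is defined over this field; so $(1\otimes g)z=0$. However, $1\otimes
g$ is nonzero at $b$, and therefore injective on $Db$. This proves the claim.

Thus, for some $l$,
\begin{equation*}
W\subseteq D_l^ly+D_l^ly',\qquad D_l^ly\cap D_l^ly'\cap D_l^lW\neq0.
\end{equation*}
As $z$ ranges over the nonzero elements of a finite-dimensional subspace $E$ of
$Db$, the triples $(z,\phi,\phi')$ compose a type-definable set, since the
generic type of $P$ is definable. The displayed conditions are definable. By
saturation, one $l$ serves for all of the triples. The modules $D_ny$ and
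$D_ny'$ are quotients of $D_nz$. So, when $n\geq l$,
\begin{equation*}
2\mu(D_nz)\geq\mu(D_ny+D_ny')+\mu(D_ny\cap D_ny')
\geq\mu(D_nW)+\min_{0\neq x\in D_l^lW}\mu(D_nx).
\end{equation*}
Hence $2s(E)\geq1+s$. Taking the infimum over $E$, we find $s=1$.

The same argument applies with $V$ in place of $W$. The two conclusions
together show that $D_nV$ and $D_nW$ eventually have the same dimension, that
the ratio of their multiplicities tends to $1$, and that the last statement of
the theorem holds. Finally, if $\phi$ is a nonzero solution of $P$, then
$\phi\otimes1$ is injective on $Db$, and it embeds $D_nb$ in $D_nW$.
\end{proof}

Now we can pass to the union of the chain.

\begin{theorem}\label{thm:main}
A regular type of $\DCF\upomega$ fails to be locally modular if and only if it
is nonorthogonal to the generic type of $C_\Lie$ for some Lie subspace $\Lie$
of $\Theta$. In this case, $\Lie$ is unique.
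\end{theorem}

\begin{proof}
Sufficiency and uniqueness are by Theorem~\ref{thm:generic}. Suppose $p$ is not
locally modular, and use the notation above. It is enough to embed some
$D/D\Lie$ in $P$. For then this module is critical, and
Theorem~\ref{thm:critical} applies to it.

For large $n$, let $P_n$ and $Q_n$ be the quotients of $D_nV$ and $D_nW$ by
their largest submodules of dimension less than $d_n$. These quotients are
pure. By Theorem~\ref{thm:even}, any given finite-dimensional subspace of $P$
embeds in $P_n$ when $n$ is large, and likewise for $Q$. By the same theorem,
the image of $b$ in $P_n\otimes Q_n$ satisfies the hypotheses of
Theorem~\ref{thm:bound} when $n$ is large. We obtain a Lie subspace $\Lie_n$ of
$\Theta_n$ such that $P_n$ embeds in a power of $D_n/D_n\Lie_n$. We also obtain
a nonzero element $z_n$ of $V$ whose image in $P_n$ lies in an $\Lie_n$-stable
subspace of dimension at most $2r$. Here $r$ does not depend on $n$. Passing to
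a subsequence, we may assume that, for each $j$, the codimension of
$\Lie_n\cap\Theta_j$ in $\Theta_j$ is eventually constant, say $e_j$.

A nonzero element $x$ of $P$ has a nonzero image in $P_n$ for large $n$. By
\eqref{eqn:pbw}, the graded module of a power of $D_n/D_n\Lie_n$ is free over
$\Sym(\Theta_n/\Lie_n)$. Considering the symbol of $x$ there, we find that, for
all $j$ and $t$,
\begin{equation}\label{eqn:lower}
\dim_\U D_j^tx\geq\binom{t+e_j}{e_j}.
\end{equation}

Fix $j$, and let $n$ be so large that $D_j^{2r}V$ embeds in $P_n$. Apply to
$z_n$ the products of at most $2r$ elements of $\Lie_n\cap\Theta_j$. The
results span a subspace, \emph{of $P$ itself}, of dimension at most $2r$.
Therefore products of some length not exceeding $2r$ add nothing new, and this
subspace is stable under $\Lie_n\cap\Theta_j$. These are definable conditions
on $z_n$ and a basis of $\Lie_n\cap\Theta_j$. By saturation, there are a
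nonzero $z$ in $V$, and Lie subspaces $\Lie^j$ of $\Theta_j$ of codimension
$e_j$, such that $\Lie^j=\Lie^{j+1}\cap\Theta_j$, and the least $\Lie^j$-stable
subspace containing $z$ has dimension at most $2r$ for every $j$.

Let $\Lie$ be the union of the $\Lie^j$. Then $z$ lies in a finite-dimensional
$\Lie$-stable subspace of $P$. By \eqref{eqn:basis}, some nonzero $x$ in $P$ is
killed by $\Lie$. Now $D_jx$ is a quotient of $D_j/D_j\Lie^j$; and by
\eqref{eqn:pbw} and \eqref{eqn:lower}, it is not a proper quotient. As this is
so for all $j$, we have $Dx\cong D/D\Lie$.
\end{proof}

Nothing in the proof requires that there really be infinitely many derivations.
If $D_n$ is read as $D_m$ whenever $n\geq m$, we obtain the same statement for
$\DCF m$, where the fields $C_\Lie$ are definable; this is the case left open
in \cite{MPS}.

For types of $U$-rank $1$, only one field can occur. Such types are not assumed
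to have finite transcendence degree.

\begin{theorem}\label{thm:minimal}
A minimal type of $\DCF\upomega$ is either locally modular, or nonorthogonal to
the generic type of $C_\Theta$.
\end{theorem}

\begin{proof}
Suppose a minimal type $p$ is nonorthogonal to the generic type of $C_\Lie$.
Then, over some differential field $B$, a realization $a$ of $p|B$ is algebraic
over $B\langle f\rangle$, where $f$ is generic in $C_\Lie$. So $a$ is algebraic
over $B(\theta_1f,\dots,\theta_kf)$, for some operators $\theta_i$ over $B$
that are linearly independent in $D/D\Lie$. Let $u_1$, \dots, $u_k$ be
independent generic elements of $C_\Lie$ over $B$, and let $\gamma_1$, \dots,
$\gamma_k$ be independent generic elements of $C_\Theta$ over $B\langle
u\rangle$. Since $\sum_j\gamma_ju_j$ is generic in $C_\Lie$ over $B$, we may
assume it is $f$. The matrix $(\theta_iu_j)$ is invertible, so the $\theta_if$
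are algebraically independent over $B\langle u\rangle$. Hence $a$ is not
algebraic over $B\langle u\rangle$. By minimality, $a$ is independent from $u$
over $B$. But $B\langle u,a\rangle$ has transcendence degree at most $k$ over
$B\langle u\rangle$. Therefore $\Omega_{a/B}$ is a nonzero submodule of
$D/D\Lie$ that is finite-dimensional over $\U$. By \eqref{eqn:pbw}, this
requires $\Lie=\Theta$.
\end{proof}

Completeness, elimination of quantifiers, and stability pass from the theories
in a chain to their union (see the observations of Medvedev reported in
\cite{KP}). Nonorthogonality to a field does not. Thus the bound in
Theorem~\ref{thm:bound} could not have been dispensed with:

\begin{theorem}\label{thm:example}
There is a locally modular regular type of $\DCF\upomega$ whose reduct to
$\DCF n$, for every positive $n$, is interdefinable with the generic type of a
definable field, and so is not locally modular.
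\end{theorem}

\begin{proof}
Let $t_1$, $t_2$, \dots\ be elements of $\U$ such that $\partial_it_j$ is $1$
when $i=j$, and otherwise $0$. If $n\geq1$, let $R_n$ be the $D_n$-module
generated by an element $y_n$, subject only to being killed by $\partial_1$,
\dots, $\partial_{n-1}$. Then $R_n$ is free over $\U[\partial_0]$ on $y_n$.
Embed $R_n$ in $R_{n+1}$ by the rule
\begin{equation*}
y_n=(1+t_n\partial_0)y_{n+1},
\end{equation*}
and let $M$ be the union, which is a $D$-module. Since
$y_{n+1}=y_n-t_n\partial_ny_n$, we have $D_ny_1=R_n$. Let $q$ be the generic
type of $M$, considered as the type of the value at $y_1$. Its reduct to $\DCF
n$ is interdefinable with the generic type of the field of constants of
$\partial_1$, \dots, $\partial_{n-1}$.

Over $\U[\partial_0]$, the module $M$ is torsion-free of rank $1$, so its
proper quotients are torsion. By Theorem~\ref{thm:generic}, the type $q$ is
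regular. Suppose it is not locally modular. By Theorems~\ref{thm:generic}
and~\ref{thm:main}, the module $M$ is commensurable with some $D/D\Lie$.
Comparison of characteristic varieties shows that $\Lie$ is spanned by the
$\partial_i$ such that $i\geq1$. Every element of $D/D\Lie$ then lies in a
finite-dimensional $\Lie$-stable subspace. By \eqref{eqn:basis}, some nonzero
element of some $R_n$ is killed by $\partial_n$.

Write this element as $Ly_{n+1}$, where $L\in\U[\partial_0]$, and put
$T=1+t_n\partial_0$. Then $L$ is divisible on the right by $T$, and the
coefficients of $L$ are killed by $\partial_n$. Suppose $L=ST^k$, where
$k\geq1$. Applying $\partial_n$ to the coefficients, we obtain
\begin{equation*}
0=S'T^k+kS\partial_0T^{k-1}
\end{equation*}
for some $S'$; so $S\partial_0$ is divisible on the right by $T$. Since $t_n$
commutes with $T$, and $\partial_0t_n=T-1$, the same is true of $S$. Thus the
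nonzero operator $L$ is divisible by every power of $T$, which is impossible.
\end{proof}

\end{document}
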